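\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\hg}{ht}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\sm}{\smallsetminus}

\title{The Width of Tree-Decompositions with Bags of Bounded Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hendrey, Hickingbotham, Hodor and Wood asked whether the graphs in every proper minor-closed class have optimal tree-decompositions whose bags induce subgraphs of bounded pathwidth. We show that the answer is no, and determine for every class exactly how much width has to be given up.

The graphs $G$ in a minor-closed class have tree-decompositions of width at most $\tw(G)+c$ with bags of bounded pathwidth if and only if the class excludes some $(c+2)$-apex graph. In particular, optimal width is possible for $K_6$-minor-free graphs, but not for $K_7$-minor-free graphs.
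\end{abstract}

\section{Introduction and Main Results}

\subsection{Tree-Decompositions and Their Bags}

Graphs are finite and simple. A \emph{tree-decomposition} of a graph $G$ is a family $(B_x)_{x\in V(T)}$ of vertex sets, the \emph{bags}, indexed by the nodes of a tree $T$, such that each edge lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. Its \emph{width} is $\max_x|B_x|-1$. The least possible width is the \emph{treewidth} $\tw(G)$, and a tree-decomposition of that width is \emph{optimal}. Requiring $T$ to be a path gives the \emph{pathwidth} $\pw(G)$. By the treewidth or pathwidth of a vertex set we mean that of the subgraph it induces.

Graphs in a proper minor-closed class can have large treewidth, so their bags may have to be large. One can still ask for the bags to be simple. Liu, Norin and Wood \cite{LNW} proved that such graphs have tree-decompositions with bags of bounded pathwidth, but their result gives no control on the width. They also showed that pathwidth cannot be replaced by treedepth here, unless the class has bounded treewidth.

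The next two results control the width and the structure of the bags together. A \emph{double-apex-forest} is a graph that becomes a forest when some two non-adjacent vertices are deleted.

\begin{thm}[Hendrey \& Wood \cite{HW}]\label{thm:HW}\mbox{}\\*
The graphs in any proper minor-closed class have optimal tree-decompositions with bags of bounded treewidth.
\end{thm}

\begin{thm}[Hendrey, Hickingbotham, Hodor \& Wood \cite{HHHW}]\label{thm:HHHW}\mbox{}\\*
The graphs excluding a fixed double-apex-forest as a minor have optimal tree-decompositions with bags of bounded pathwidth.
\end{thm}

\noindent
Theorem~\ref{thm:HHHW} covers the graphs on any fixed surface. For planar graphs the same authors obtain pathwidth $3$, which is best possible.

\subsection{The Question}

The following common strengthening of these theorems is posed as an open problem in \cite{HHHW}.

\begin{problem}\label{prob}\mbox{}\\*
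Does every proper minor-closed class admit a constant $p$ such that each of its graphs has an optimal tree-decomposition with all bags of pathwidth at most $p$?
\end{problem}

\noindent
If the answer is no, two further questions arise. Which classes do have this property? And for the others, how much extra width is needed?

\subsection{Results}

We answer all three questions. A graph is \emph{$a$-apex} if it can be made planar by deleting at most $a$ vertices.

\begin{thm}\label{thm:main}\mbox{}\\*
For a minor-closed class $\mathcal G$ and an integer $c\ge0$, the following are equivalent.

\smallskip\noindent
(a) There is a $p$ such that every $G\in\mathcal G$ has a tree-decomposition of width at most $\tw(G)+c$ with all bags of pathwidth at most $p$.

\smallskip\noindent
(b) Some $(c+2)$-apex graph does not belong to $\mathcal G$.
\end{thm}

\noindent
The two directions are the next two theorems, with $a=c+2$. The case $a=2$ of the first gives a negative answer to Problem~\ref{prob}.

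\begin{thm}\label{thm:lower}\mbox{}\\*
For all $a\ge2$ and $p$, there is an $a$-apex graph $G$ in which every tree-decomposition of width at most $\tw(G)+a-2$ has a bag of pathwidth more than $p$.
\end{thm}

\begin{thm}\label{thm:upper}\mbox{}\\*
For all $a\ge2$ and every $a$-apex graph $H$, there is a $p$ such that every $H$-minor-free graph $G$ has a tree-decomposition of width at most $\tw(G)+a-2$ with all bags of pathwidth at most $p$.
\end{thm}

\noindent
Every double-apex-forest is $1$-apex. So the case $a=2$ of Theorem~\ref{thm:upper} contains Theorem~\ref{thm:HHHW}, and extends it to all apex-minor-free classes and beyond. For an arbitrary proper minor-closed class, it shows that the bags of bounded pathwidth in \cite{LNW} can be had with only a constant additive loss in width.

For $t\ge5$, the graph $K_t$ is $(t-4)$-apex, and no $(t-5)$-apex graph has a $K_t$ minor. This gives the following.

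\begin{cor}\label{cor:Kt}\mbox{}\\*
The least $c\ge0$ for which the $K_t$-minor-free graphs $G$ have tree-decompositions of width at most $\tw(G)+c$ with bags of bounded pathwidth is $\max\{0,t-6\}$.
\end{cor}

Section~\ref{sec:ex} contains the examples that prove Theorem~\ref{thm:lower}. In Section~\ref{sec:tools} we outline the proof of Theorem~\ref{thm:upper} and collect some tools. Section~\ref{sec:heavy} is where the number $a$ enters, and Section~\ref{sec:main} constructs the tree-decomposition. We end with some remarks and questions.

\subsection{Terminology and Notation}

For undefined terms see \cite{Diestel}. We write $[n]=\{1,\dots,n\}$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbor in $X$. A \emph{component of $X$} is the vertex set of a component of $G[X]$. A \emph{model} of a graph $H$ in $G$ is a family of disjoint connected vertex sets, the \emph{branch sets}, indexed by $V(H)$, with an edge between the two branch sets of each edge of $H$.

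A path goes \emph{through} a set $I$ if all its internal vertices lie in $I$; it may have no internal vertices. A \emph{fan} from a vertex $v$ to a set $X$ consists of one path from $v$ to each vertex of $X$, where the paths have only $v$ in common.

A \emph{separation} of $G$ is a pair $(W,W')$ of vertex sets with $G=G[W]\cup G[W']$. Its \emph{order} is $|W\cap W'|$. A \emph{tangle of order $\theta$} is a set $\tau$ of separations of order less than $\theta$, containing $(W,W')$ or $(W',W)$ for every such separation, so that no three members $(W_i,W_i')$ satisfy $G[W_1]\cup G[W_2]\cup G[W_3]=G$.

The complete binary tree with $h$ levels, and so $2^h-1$ vertices, is denoted $\TT_h$. It is well known that $\pw(\TT_h)=\lfloor h/2\rfloor$.

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $h$ with $\pw(\TT_h)>p$, and set $\ell=2^h-1$ and $k=(a-1)(\ell+1)$. Take the $k\times k$ grid and cut its top row into $a-1$ consecutive blocks $u^j_0,\dots,u^j_\ell$, for $j\in[a-1]$. For each $j$, add a copy of $\TT_h$ on a new set $R_j=\{r^j_1,\dots,r^j_\ell\}$, numbered in depth-first order, and join $r^j_i$ to $u^j_{i-1}$ and $u^j_i$. Let $R=\bigcup_jR_j$.

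This graph is planar: put $R$ on a line above the grid, and draw the tree edges as non-crossing arcs above that line. We obtain the $a$-apex graph $G$ by adding a clique $A$ of size $a$, with all edges between $A$ and $R$.

\begin{claim}
We have $\tw(G)\le k$.
\end{claim}

\begin{proof}
The usual sweep of the grid is a path-decomposition of width $k$ that ends with the top row. Continue it one block at a time. For $i=1,\dots,\ell$, add $r^j_i$ and then remove $u^j_{i-1}$; at the end of the block also remove $u^j_\ell$. These bags have at most $k+1$ vertices, and the last one is $R$. Since $|R|=k-a+1$, we can finish with the bag $R\cup A$.
\end{proof}

\begin{claim}
In any tree-decomposition of $G$ of width at most $k+a-2$, some bag contains one of the sets $R_j$.
\end{claim}

\begin{proof}
Consider the sets $\{v\}$ with $v\in A$, together with all sets formed by a row, a column, and a vertex of $R$ adjacent to the top of that column. These sets are connected, and any two of them meet or are joined by an edge. By the Helly property of subtrees, some bag $B$ meets all of them.

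Then $A\subseteq B$ and $|B\sm A|\le k-1$, so $B$ misses some row. Let $C$ consist of $B\cap R$ and the top vertices of the columns that $B$ meets. Then $|C|\le k-1$, and $C$ covers all edges of each path $u^j_0r^j_1u^j_1\dots r^j_\ell u^j_\ell$. As $k=(a-1)(\ell+1)$, one of these paths has at most $\ell$ vertices in $C$. Its only vertex cover of size at most $\ell$ is $R_j$. Hence $R_j\subseteq B$.
\end{proof}

\noindent
Since $G[R_j]$ is a copy of $\TT_h$, the two claims prove the theorem.
\end{proof}

\section{Outline and Tools for the Upper Bound}\label{sec:tools}

Throughout Sections~\ref{sec:tools}--\ref{sec:main} we fix $a\ge2$ and an $a$-apex graph $H$, and set $t=|V(H)|$. Constants may depend on $a$ and $H$. An $H$-minor-free graph has no $K_{t,t}$ minor.

We start from an optimal tree-decomposition, of width $k$ say, whose bags are highly linked. A bag of large pathwidth contains a large binary tree as a minor, and this tree is tied to a large grid on one side of the bag. On the other side, fewer than $a$ vertices can have fans to large parts of the tree, for otherwise we find $H$ as a minor. Adding these vertices to a separator gives a bag of size at most $k+a-1$, and breaks that side into pieces whose neighborhoods have small pathwidth.

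For each piece, the added vertices can be traded for vertices of the separator that the piece no longer sees. So the excess in width does not accumulate. We alternate such steps with steps that follow the original decomposition.

The trading along disjoint paths goes back to the theory of lean tree-decompositions \cite{Thomas,BD}. The added vertices play a role similar to the major apex vertices in \cite{DT}.

\subsection{Height}

An \emph{$h$-transversal} in a graph $J$ is a set formed by choosing one vertex from each branch set of a model of $\TT_h$. The \emph{height} $\hg_J(U)$ of a set $U\subseteq V(J)$ is the largest $h$ such that $U$ contains an $h$-transversal, with $\hg_J(\varnothing)=0$. Rooted tree minors of this kind are studied in \cite{HLMR}.

\begin{lem}\label{lem:height}\mbox{}\\*
Let $U,U',S$ be vertex sets in a graph $J$.

\smallskip\noindent
(a) $\hg_J(U\cup U')\le\hg_J(U)+\hg_J(U')$, and $\hg_J(U)\le|U|$.

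\smallskip\noindent
(b) $\hg_{J-S}(U\sm S)\ge\hg_J(U)-|S|$.

\smallskip\noindent
(c) If $\hg_J(U)\le h$, then $\pw(J[U])\le2^{h+1}$.

\smallskip\noindent
(d) If $\hg_J(U)\ge h(d+1)$, then we can choose an $h$-transversal in $U$ one vertex at a time, so that each choice avoids a prescribed set of height at most $d$. This set may depend on the earlier choices.

\smallskip\noindent
(e) For every $n$ there is an $h$, depending only on $n$, such that every linearly ordered $h$-transversal can be split into an initial and a final segment that are joined by $n$ disjoint paths in $J$.
\end{lem}

\begin{proof}
A \emph{copy} of $\TT_j$ in $\TT_h$ is a map that sends the two children of each node into the subtrees at the two different children of its image. If we have an $h$-transversal, then its vertices at the nodes of a copy of $\TT_j$ form a $j$-transversal.

(a) It suffices to show that every red/blue coloring of $\TT_h$ has a red copy of $\TT_i$ and a blue copy of $\TT_j$ with $i+j\ge h$, where $\TT_0$ is empty. Say the root is red. By induction the two subtrees below it give pairs $(i,j)$ and $(i',j')$, with $i\le i'$ say. Then the whole tree gives $(i+1,j)$. The second inequality is clear.

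(b) Deleting one vertex leaves intact the model of one of the two subtrees below the root.

(c) The graph $J[U]$ has no $\TT_{h+1}$ minor. A graph that excludes an $n$-vertex forest as a minor has pathwidth at most $n-2$ \cite{BRST}.

(d) Fix an $h(d+1)$-transversal in $U$. Its vertices in the top $d+1$ levels have height at least $d+1$, so one of them is allowed. Choose it. The subtrees at its two children have at least $(h-1)(d+1)$ levels, and we continue in both.

(e) Choose $h$ with $\pw(\TT_h)\ge3n$. Pathwidth is at most cutwidth, so some split of the ordering is crossed by $3n$ edges of $\TT_h$. These contain a matching of size $n$. Each matching edge gives a path inside its two branch sets.
\end{proof}

\subsection{Scattered Sets}

Let $I$ and $F$ be disjoint vertex sets. We say that $I$ \emph{scatters} $F$ if no component of $I$ has two neighbors in $F$.

\begin{lem}\label{lem:uqw}\mbox{}\\*
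There are an integer $s\ge1$ and a function $\nu$ with the following property. Let $I$ and $X$ be disjoint vertex sets in an $H$-minor-free graph, with $|X|\ge\nu(M)$. Then we can remove at most $s$ components from $I$ so that the rest scatters some $M$-subset of $X$.
\end{lem}

\begin{proof}
The $H$-minor-free graphs are uniformly quasi-wide \cite{ADK}, \cite[Chapter~8]{NO}. For distance~$2$ this says that there are $s$ and $\nu$ such that every set of $\nu(M)$ vertices contains $M$ vertices that are pairwise at distance more than $2$ after at most $s$ other vertices are deleted. Apply this after contracting each component of $I$.
\end{proof}

\begin{lem}\label{lem:few}\mbox{}\\*
Suppose that $I$ scatters $F$ in an $H$-minor-free graph. Let $Y$ be any vertex set, and suppose $|F|\ge|Y|+2^{|Y|}(n+t)$. Then there is an $n$-subset $F'$ of $F\sm Y$ such that there are no $t$ disjoint $Y,F'$-paths through $I$.
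\end{lem}

\begin{proof}
For $f\in F$, let $K_f$ consist of $f$ and the components of $I$ adjacent to $f$. These sets are connected and pairwise disjoint, so at most $|Y|$ of them meet $Y$. Among the others, $n+t$ have the same set $R$ of neighbors in $Y$. There is no $K_{t,t}$ minor, so $|R|<t$. Let $F'$ consist of $n$ of the corresponding vertices $f$. Every $Y,F'$-path through $I$ starts in $R$.
\end{proof}

\subsection{The Initial Tree-Decomposition}

Let $(B_x)_{x\in V(T)}$ be a tree-decomposition of $G$. An \emph{arc} is an ordered pair $e=(x,y)$ of adjacent nodes, and $y$ is its \emph{head}. Put $Z_e=B_x\cap B_y$. Let $I_e$ be the set of vertices that occur only in bags on the $y$-side of $xy$, and $O_e$ the set of those that occur only on the $x$-side. Then $O_e,Z_e,I_e$ partition $V(G)$, and no edge joins $O_e$ to $I_e$.

The next lemma combines Thomas's theorem on lean tree-decompositions with a refinement argument as in \cite{HW,HHHW}.

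\begin{lem}\label{lem:start}\mbox{}\\*
Every non-empty graph $G$ has an optimal tree-decomposition with the following properties.

\smallskip\noindent
(T1) If $S,S'$ are disjoint subsets of a bag $B$ and $|S|=|S'|$, then there are $|S|$ disjoint $S,S'$-paths with no internal vertex in $B$.

\smallskip\noindent
(T2) For every arc $e=(x,y)$ we have $Z_e\ne B_y$, and some component $K$ of $I_e$ has $N(K)=Z_e$.
\end{lem}

\begin{proof}
By \cite{Thomas} (see also \cite{BD}), there is an optimal tree-decomposition in which any two subsets of one bag that have the same size $n$ are joined by $n$ disjoint paths. Applying this to $B\sm S'$ and $B\sm S$ gives (T1). Property (T1) is inherited by subsets of bags.

Among all tree-decompositions whose bags are subsets of these bags, choose one with the fewest pairs of vertices sharing a bag, and then with the fewest nodes. Then no bag is contained in an adjacent bag, so $Z_e\ne B_y$.

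Suppose no component of $I_e$ has neighborhood $Z_e$. Replace the $y$-side of the tree by one copy for each component $K$ of $I_e$. In the copy for $K$, intersect all bags with $K\cup N(K)$, and join the copy of $y$ to $x$. This is a tree-decomposition, and no new pair shares a bag. Take $w\in B_y\sm Z_e$, say $w\in K$, and $z\in Z_e\sm N(K)$. Then $w$ and $z$ no longer share a bag, a contradiction.
\end{proof}

\section{Heavy Vertices}\label{sec:heavy}

\subsection{Finding the Excluded Minor}

Every planar graph is a minor of a grid. So we can fix $r$ such that $H$ is a minor of the graph obtained from the $r\times r$ grid $\Gamma$ by adding $a$ vertices adjacent to all of $\Gamma$. (Edges among the added vertices are obtained by contracting a spare grid vertex into each.)

\begin{lem}\label{lem:minor}\mbox{}\\*
There is a constant $h_1$ with the following property, where $\kappa=a(2^{h_1}-1)$. Let $Q,Z,D$ be disjoint vertex sets in a graph $G$. Let $Y_1,\dots,Y_a$ be disjoint $h_1$-transversals in $G[Z]$, with union $Y$. Suppose that

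\smallskip\noindent
(i) there are distinct $v_1,\dots,v_a\in D$ such that $v_i$ has a fan to $Y_i$ through $D$; and

\smallskip\noindent
(ii) $G[Q]$ has a model of the $\kappa\times\kappa$ grid whose top row of branch sets can be matched to $Y$, with each $y\in Y$ adjacent to its branch set.

\smallskip\noindent
Then $H$ is a minor of $G$.
\end{lem}

\noindent
Note that the models of the transversals may intersect each other, and so may the fans.

\begin{proof}
Set $n=r^2$, $\lambda=2^{2a^2}$, $n_3=a^2(2\lambda n)^2$, $n_2=an_3+a$ and $n_1=\lambda an_2$. Let $h_1$ be given by Lemma~\ref{lem:height}(e) for $n_1$.

Order $Y$ along the top row of the grid. Two subsets of $Y$ are \emph{separated} if one entirely precedes the other. A \emph{bundle} is a family of disjoint paths in $G[Z]$ whose first ends and last ends form two separated subsets of $Y$, its \emph{end sets}. We use three facts.

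\smallskip\noindent
(F1) \emph{Given $a$ bundles of size at least $\lambda n'$ with pairwise disjoint end sets, there are sub-bundles of size $n'$ whose $2a$ end sets are pairwise separated.}

To separate two end sets, scan $Y$ from the left until half of one of them has been seen. Keep that half, and keep the unseen part of the other. This discards at most half of each of the two bundles. There are fewer than $2a^2$ pairs of end sets.

\smallskip\noindent
(F2) \emph{Let $S_1,\dots,S_a$ be disjoint vertex sets, each joined to a set $R$ by $an'$ disjoint paths. Then there are disjoint paths to $R$, with $n'$ of them starting in each $S_i$.}

The sets that can be linked into $R$ by disjoint paths are the independent sets of a matroid \cite{Perfect}. Each $S_i$ has rank at least $an'$, so we can choose $n'$ elements from each in turn. We may assume that each path meets $R$ only in its last vertex.

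\smallskip\noindent
(F3) \emph{Let $\Lambda$ be a graph on a subset of $Y$ with no two edges crossing in the order of $Y$. Then we can add the edges of $\Lambda$ to $G-Q$, and the result is a minor of $G$.}

Identify $Y$ with the columns of the grid, and number the rows $0,\dots,\kappa-1$ from the top. Give each vertex $y$ of $\Lambda$ its column, from row $0$ down to the row whose number is the length of the longest edge at $y$. For each edge $yy'$ with $y<y'$, also give $y$ the part of row $y'-y$ strictly between columns $y$ and $y'$. If $y<z<y'$, then all edges at $z$ are shorter than $yy'$, and edges of equal length span internally disjoint intervals. So this is a model of $\Lambda$ in the grid. Contract the corresponding subsets of $Q$ into the vertices of $\Lambda$.

\smallskip
We first make all paths disjoint. By the choice of $h_1$, each $Y_i$ contains the end sets of a bundle of size $n_1$. By (F1) there are sub-bundles of size $an_2$ with pairwise separated end sets $L_i,R_i\subseteq Y_i$. By (F2) there is a family $\mathcal C$ of disjoint paths in $G[Z]$ to $\bigcup_iR_i$, with $n_2$ of them starting in each $L_i$. Let $L$ be the set of their first ends.

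Each $v_i$ has a fan of $n_2$ paths to $L$ through $D$, and at least $an_3$ of these paths contain no other $v_j$. In $G[D\cup L]$, delete the edges among $v_1,\dots,v_a$, subdivide the other edges at these vertices, and delete $v_1,\dots,v_a$. Apply (F2) to the $a$ sets of subdivision vertices. We obtain pairwise disjoint fans from $v_1,\dots,v_a$ to subsets of $L$, through $D$, each with $n_3$ paths.

For each $i$, consider the $n_3$ paths in $\mathcal C$ that start at the ends of the fan of $v_i$. At least $n_3/a^2$ of them start in the same $L_j$ and end in the same $R_l$, and so form a bundle. By the Erd\H{o}s--Szekeres theorem, $2\lambda n$ of these match their end sets monotonically. By (F1) we get monotone bundles $\mathcal B_1,\dots,\mathcal B_a$ of size $2n$ with pairwise separated end sets. Let $x_{i,1}<\dots<x_{i,2n}$ be the first ends of $\mathcal B_i$, and $y_{i,1}<\dots<y_{i,2n}$ its last ends. Renumber so that $x_{1,1}<\dots<x_{a,1}$, and write $\bar\jmath=2n+1-j$.

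List the vertices of $\Gamma$ as $g_1,\dots,g_n$, row by row in alternating directions. Then $E(\Gamma)$ splits into two sets $E_1,E_2$, neither with crossing edges: put the edges between two consecutive rows alternately in $E_1$ and $E_2$, and the row edges in $E_1$. Let $\Lambda$ have the edges
\begin{align*}
&y_{i,j}\,y_{i,\bar\jmath}\quad(i\in[a],\ j\in[n]),
&&x_{i,\bar\jmath}\,x_{i+1,j}\quad(i\in[a-1],\ j\in[n]),\\
&x_{1,j}\,x_{1,l}\quad(g_jg_l\in E_1),
&&x_{a,\bar\jmath}\,x_{a,\bar l}\quad(g_jg_l\in E_2).
\end{align*}
No two of them cross, so by (F3) we may add them to $G-Q$.

For $j\in[n]$, let $S_j$ be the union over all $i$ of the two paths in $\mathcal B_i$ that start at $x_{i,j}$ and $x_{i,\bar\jmath}$. By monotonicity these two paths end in $\{y_{i,j},y_{i,\bar\jmath}\}$. So the first two types of edges make $S_j$ connected, and the last two make $S_1,\dots,S_n$ a model of $\Gamma$. Each $S_j$ contains an end of each of the $a$ fans. Contracting the fans into their centers gives $a$ vertices adjacent to every $S_j$, and hence an $H$ minor.
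\end{proof}

The grid in (ii) will come from the following result.

\begin{thm}[Marx, Seymour \& Wollan \cite{MSW}]\label{thm:MSW}\mbox{}\\*
For every $\kappa$ there is a $\theta>\kappa$ with the following property. Let $\tau$ be a tangle of order $\theta$ in a graph $G$. Let $S$ be a set of $\kappa$ vertices such that no $(W,W')\in\tau$ of order less than $\kappa$ has $S\subseteq W$. Then $G$ has a model of the $\kappa\times\kappa$ grid in which each branch set of the top row contains a vertex of $S$.
\end{thm}

\noindent
From now on, $h_1$ and $\kappa$ are as in Lemma~\ref{lem:minor}, and $\theta$ is the corresponding constant from Theorem~\ref{thm:MSW}.

\subsection{Frames}

\begin{defn}\label{def:frame}\mbox{}\\*
Let $d\ge1$. A \emph{$d$-frame} in a graph $G$ is a tuple $(O,F,Z,D,U)$ of vertex sets such that $O,F,Z,D$ are pairwise disjoint, $U\subseteq Z$, $|F|=6\mu$ for some integer $\mu\ge\theta$, and the following holds, with heights taken in $G[Z]$:

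\smallskip\noindent
for all $U'\subseteq U$ of height at least $d$ and all $F'\subseteq F$ with $|F'|\ge\mu$, there are $\theta$ disjoint $U',F'$-paths through $O$.

\smallskip\noindent
A vertex of $D$ is \emph{$h$-heavy} if it has a fan through $D$ to a subset of $U$ of height at least $h$.
\end{defn}

\begin{lem}\label{lem:heavy}\mbox{}\\*
For every $d$ there is an $h_0$ such that every $d$-frame in an $H$-minor-free graph has at most $a-1$ vertices that are $h_0$-heavy. Moreover, $D$ does not contain $a$ disjoint connected sets $K$ with $\hg(N(K)\cap U)\ge h_0$.
\end{lem}

\begin{proof}
The second statement follows from the first by contracting the sets $K$. For the first, set $h_0=2^{2d}+h_1(d+\kappa+1)$. Suppose that $v_1,\dots,v_a$ are distinct, and that $v_i$ has a fan through $D$ to a set $X_i\subseteq U$ of height at least $h_0$.

Take a $2d$-transversal $U_0\subseteq U$, and put $Q=O\cup F\cup U_0$. Let $\tau$ be the set of separations $(W,W')$ of $G[Q]$ of order less than $\theta$ with $|F\cap W|<2\mu$. We check that $\tau$ is a tangle. No three of the sets $W$ cover $F$. Suppose that both sides of a separation $(W,W')$ of order less than $\theta$ contain at least $2\mu$ vertices of $F$. By Lemma~\ref{lem:height}(a) we may assume that $U_0\cap W$ has height at least $d$. Since $|F\sm W|\ge\mu$, there are $\theta$ disjoint paths in $G[Q]$ from $U_0\cap W$ to $F\sm W$. They all meet $W\cap W'$, a contradiction.

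In the same way, for each $(W,W')\in\tau$ we have
\begin{equation}\label{eq:small}
\hg\bigl(\{u\in U\sm U_0\mid N(u)\cap Q\subseteq W\}\bigr)<d.
\end{equation}
Otherwise there are $\theta$ disjoint paths through $O$ from this set to $F\sm W$, and deleting their first vertices leaves $\theta$ disjoint paths in $G[Q]$ from $W$ to $Q\sm W$.

Call $S\subseteq Q$ \emph{free} if no $(W,W')\in\tau$ of order less than $|S|$ has $S\subseteq W$. Let $S$ be free with $|S|<\kappa$. Consider the members $(W,W')$ of $\tau$ of order at most $|S|$ with $S\subseteq W$; one of them is $(S,Q)$. For two of them, $(W_1\cap W_2,W_1'\cup W_2')$ has order at least $|S|$, because $S$ is free. By submodularity, $(W_1\cup W_2,W_1'\cap W_2')$ has order at most $|S|$. It lies in $\tau$, since its second side contains more than $2\mu$ vertices of $F$. So there is such a separation whose first side $W_S$ contains all the other first sides. Then $S\cup\{w\}$ is free for every $w\in Q\sm W_S$.

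By Lemma~\ref{lem:height}(b), each $X_i\sm U_0$ has height at least $h_1(d+\kappa+1)$ in $G[Z\sm U_0]$. Using Lemma~\ref{lem:height}(d), we choose $h_1$-transversals $Y_i\subseteq X_i\sm U_0$ in this graph, one vertex at a time, and build a free set $S$, which is initially empty. At each step we choose a new vertex $y$ that has a neighbor $w\in Q\sm W_S$, and add $w$ to $S$. By \eqref{eq:small}, the vertices we must avoid form a set of height at most $d+\kappa$.

At the end $S$ is free, has size $\kappa$, and is matched to $\bigcup_iY_i$. By Theorem~\ref{thm:MSW}, Lemma~\ref{lem:minor} applies to $Q$, $Z\sm U_0$ and $D$. So $H$ is a minor, a contradiction.
\end{proof}

\begin{lem}\label{lem:split}\mbox{}\\*
For all $d,b\ge1$ there is a $g=g(d,b)$ with the following property. For every $d$-frame in an $H$-minor-free graph, there is a set $A\subseteq D$ with $|A|\le a-1$ such that

\smallskip\noindent
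(i) every component $K$ of $D\sm A$ satisfies $\hg(N(K)\cap U)\le g$; and

\smallskip\noindent
(ii) every $v\in A$ has a fan through $D$ to a set $X_v\subseteq U$ of height at least $b$, with $|X_v\sm N(K)|\ge b$ for every component $K$ of $D\sm A$.
\end{lem}

\begin{proof}
Take $h_0$ from Lemma~\ref{lem:heavy}, and for $h\ge h_0$ put $f(h)=ah(2^hh_0+1)$. We first show that a connected set $K\subseteq D$ with no $h$-heavy vertex satisfies $\hg(N(K)\cap U)\le f(h)$.

Take a rooted spanning tree of $G[K]$, and assign each vertex of $N(K)\cap U$ to one of its neighbors in $K$. For a subtree $S$, let $U(S)$ be the set of vertices assigned to it. As long as possible, take a lowest vertex $v$ whose remaining subtree $S$ has $\hg(U(S))\ge h_0$, and cut off $S$. By Lemma~\ref{lem:heavy} this happens at most $a-1$ times. The set assigned to what is left has height less than $h_0$.

Consider a subtree $S$ cut off at $v$. Each component $S'$ of $S-v$ has $\hg(U(S'))<h_0$. Suppose $\hg(U(S))\ge h(2^hh_0+1)$. Then Lemma~\ref{lem:height}(a,d) gives an $h$-transversal in $U(S)$ with at most one vertex in each $U(S')$. The paths in $S$ give a fan from $v$ to this transversal, so $v$ is $h$-heavy, a contradiction. Adding the heights of the at most $a$ parts gives the bound $f(h)$.

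Now set $\eta_0=h_0$ and $\eta_{j+1}=f(\eta_j)+b$, and let $A_j$ be the set of $\eta_j$-heavy vertices. Then $A_0\supseteq A_1\supseteq\dots\supseteq A_a$ and $|A_0|\le a-1$. So $A_j=A_{j+1}$ for some $j<a$; call this set $A$. Every component $K$ of $D\sm A$ has $\hg(N(K)\cap U)\le f(\eta_j)$, which gives (i) with $g=\eta_a$. Every $v\in A$ has a fan to a set of height at least $f(\eta_j)+b$, which gives (ii) by Lemma~\ref{lem:height}(a).
\end{proof}

\begin{cor}\label{cor:scatter}\mbox{}\\*
For all $d,M$ there is an $h_2=h_2(d,M)$ with the following property. For every $d$-frame in an $H$-minor-free graph with $\hg(U)\ge h_2$, there is a set $A\subseteq D$ with $|A|\le a-1$ such that $D\sm A$ scatters some $M$-subset of $U$.
\end{cor}

\begin{proof}
Take $A$ from Lemma~\ref{lem:split} with $b=1$. Put $n=\nu(M+st)$ and $h_2=n+t\binom nt g(d,1)+1$. Choose $n$ distinct vertices of $U$ one at a time, each time avoiding $N(K)$ for all components $K$ of $D\sm A$ that already have $t$ chosen neighbors. There are at most $t\binom nt$ such components, as there is no $K_{t,t}$ minor. So by Lemma~\ref{lem:height}(a) a choice is always available.

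Each component of $D\sm A$ now has at most $t$ chosen neighbors. Apply Lemma~\ref{lem:uqw} to get $M+st$ of the chosen vertices, and discard the at most $st$ that are adjacent to the removed components.
\end{proof}

\section{The Main Theorem}\label{sec:main}

Let $G$ be a non-empty $H$-minor-free graph, let $k=\tw(G)$, and fix a tree-decomposition $(B_x)_{x\in V(T)}$ as in Lemma~\ref{lem:start}. By (T2), $|Z_e|\le k$ for every arc $e$. Define the constants
\[\alpha=2a+t,\qquad q=\theta+2(t+\alpha),\qquad m=q+2^q(q+t),\qquad M=m+2^m(q+t).\]
Note that $m\ge\theta$ and $M\ge6m$.

\subsection{Shattered Arcs}

An arc $e$ is \emph{shattered} if there are sets $A\subseteq I_e$ and $F\subseteq Z_e$, with $|A|\le\alpha$ and $|F|=M$, such that $I_e\sm A$ scatters $F$. We call $(A,F)$ a \emph{witness}. A shattered arc has little connectivity on its inner side, so the paths promised by (T1) must use the outer side.

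\begin{lem}\label{lem:shattered}\mbox{}\\*
Let $e=(x,y)$ be shattered, with witness $(A,F)$.

\smallskip\noindent
(a) For all $Y\subseteq B_y$ with $|Y|=q$ and $F'\subseteq F$ with $|F'|\ge m$, there are $\theta$ disjoint $Y,F'$-paths through $O_e$, each with at least one internal vertex.

\smallskip\noindent
(b) $|B_y\sm Z_e|<q$.

\smallskip\noindent
(c) No other shattered arc has head $y$, and $(y,x)$ is not shattered.
\end{lem}

\begin{proof}
(a) Lemma~\ref{lem:few} gives a $q$-subset $F''$ of $F'\sm Y$ with no $t$ disjoint $Y,F''$-paths through $I_e\sm A$. By (T1) there are $q$ disjoint $Y,F''$-paths with no internal vertex in $B_y$. Fewer than $t+\alpha$ of them go through $I_e$. The others have a non-empty interior in $O_e$.

(b) The paths in (a) start in $Z_e$. So (a) would fail for a $q$-subset $Y$ of $B_y\sm Z_e$.

(c) Suppose $e'$ is another shattered arc with head $y$, or is the arc $(y,x)$ and is shattered. Let $(A',F')$ be its witness. In both cases $Z_{e'}\subseteq B_y$ and $O_e\cap O_{e'}=\varnothing$. Take an $m$-subset $Y$ of $F'$. By Lemma~\ref{lem:few} there is a $q$-subset $F_1$ of $F\sm Y$ with no $t$ disjoint $Y,F_1$-paths through $I_e\sm A$. By the same lemma there is a $q$-subset $F_2$ of $Y$ with no $t$ disjoint $F_1,F_2$-paths through $I_{e'}\sm A'$.

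By (T1) there are $q$ disjoint $F_1,F_2$-paths with no internal vertex in $B_y$. Each of them goes through $I_e$ or through $I_{e'}$. So $q<2(t+\alpha)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:bad}\mbox{}\\*
There is a constant $p_0$ such that every node $y$ with $\pw(B_y)>p_0$ is the head of a shattered arc.
\end{lem}

\begin{proof}
Put $d_s=s\theta+t$ and $\mu_s=d_s+2^{d_s}(d_s+t)$. For $i=s,\dots,1$, put
\[d_{i-1}=\max\{d_i,\,h_2(d_i,M+t+a)\}\qquad\text{and}\qquad\mu_{i-1}=6\mu_i.\]
Let $p_0=\nu(\mu_0)+\mu_0+2^{d_0}$, and suppose that $B=B_y$ has pathwidth more than $p_0$.

The sets $O_e$, for arcs $e$ with head $y$, partition $V(G)\sm B$ into unions of components. By Lemma~\ref{lem:uqw}, there are a $\mu_0$-subset $F_0$ of $B$ and $s'\le s$ of these sets, $O_1,\dots,O_{s'}$, such that $I=V(G)\sm(B\cup O_1\cup\dots\cup O_{s'})$ scatters $F_0$. Put $Z=U_0=B\sm F_0$, and take heights in $G[Z]$. By Lemma~\ref{lem:height}(c), $\hg(U_0)\ge d_0$.

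For $i=1,\dots,s'$ in turn, try to choose $U_i\subseteq U_{i-1}$ of height at least $d_i$ and $F_i\subseteq F_{i-1}$ of size $\mu_i$, with no $\theta$ disjoint $U_i,F_i$-paths through $O_i$. Suppose this succeeds for all $i$. Take a $d_s$-subset $Y$ of $U_{s'}$. Lemma~\ref{lem:few} gives a $d_s$-subset $F'$ of $F_{s'}$ with no $t$ disjoint $Y,F'$-paths through $I$. So there are fewer than $s\theta+t=d_s$ disjoint $Y,F'$-paths with no internal vertex in $B$, contradicting (T1).

Hence some step $i$ fails. Let $e$ be the arc with head $y$ and $O_e=O_i$, and put $D=V(G)\sm(B\cup O_e)$. The failure means that $(O_e,F_{i-1},Z,D,U_{i-1})$ is a $d_i$-frame. By Corollary~\ref{cor:scatter}, there is a set $A\subseteq D$ with $|A|\le a-1$ such that $D\sm A$ scatters a set $F\subseteq B$ of size $M+t+a$.

Suppose $B\sm Z_e$ has a subset $Y$ of size $t+a$. By Lemma~\ref{lem:few}, some $(t+a)$-subset $F'$ of $F\sm Y$ admits no $t$ disjoint $Y,F'$-paths through $D\sm A$. The $t+a$ disjoint $Y,F'$-paths given by (T1) cannot enter $O_e$, so they go through $D$. At most $a-1$ of them meet $A$, a contradiction.

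Thus $|B\sm Z_e|<t+a$. The set $A'=A\cup(B\sm Z_e)$ has size at most $\alpha$, and $I_e\sm A'=D\sm A$ scatters $F\cap Z_e$, which has at least $M$ vertices. So $e$ is shattered.
\end{proof}

\subsection{The Construction}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:shattered}(c), the shattered arcs form a spanning forest of $T$ in which each tree is directed away from its root. By Lemma~\ref{lem:bad}, the bags of the roots have pathwidth at most $p_0$. We keep these bags.

The other nodes are partitioned into subtrees, one for each shattered arc $e_0=(x_0,y_0)$ leaving a root $x_0$. This subtree $R$ consists of $y_0$ and its descendants in the forest. Fix such an $R$, and put $V'=\bigcup_{z\in R}B_z$. The shattered arcs with head in $R$ are called \emph{inner arcs}. The arcs that leave $R$, other than $(y_0,x_0)$, are called \emph{exit arcs}. No exit arc is shattered.

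We will find a tree-decomposition of $G[V']$ whose bags have size at most $k+a-1$ and bounded pathwidth, such that $Z_{e_0}$ and each set $Z_f$, for $f$ an exit arc, lies in some bag. Doing this for every $R$, and gluing at the bags that contain these sets, proves the theorem.

Form a minor $G'$ of $G$ as follows. For each exit arc $f$, take a component of $I_f$ with neighborhood $Z_f$, as given by (T2). Contract it to a vertex $c_f$, and delete the rest of $I_f$. Then $G'[V']=G[V']$ and $N(c_f)=Z_f$. For an inner or exit arc $e$, let $I'_e$ be the set of vertices of $G'$ that arise from $I_e$. From here on, neighborhoods and components are taken in $G'$ unless we say otherwise.

A \emph{state} is a pair $(D,e)$, where $e$ is an inner or exit arc and $D\subseteq I'_e$ is non-empty and connected, such that $N(D)\subseteq V'$ and the following holds:
\begin{quote}
there are disjoint paths $P_u$, for $u\in N(D)$, in $G'[I'_e\cup Z_e]-D$, where $P_u$ starts at $u$ and meets $Z_e$ exactly in its last vertex.
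\end{quote}
In particular $|N(D)|\le|Z_e|\le k$, and $P_u$ contains no vertex of $N(D)$ other than $u$. Put
\[b=\max\{2a,\,h_2(q,M)\},\qquad p_1=2^{g(q,b)+1}+6m+a,\qquad p_2=\max\{p_0,\,p_1+q\}.\]

The first step resets the pathwidth of the neighborhood.

\begin{claim}\label{cl:split}
Let $(D,e)$ be a state with $e$ an inner arc. Then there is a set $A\subseteq D\cap V'$ with $|A|\le a-1$ such that, for each component $K$ of $D\sm A$, the pair $(K,e)$ is a state and $\pw(N(K))\le p_1$.
\end{claim}

\begin{proof}
Let $F$ be a $6m$-subset of the scattered set in a witness for $e$. Let $U$ be the set of $u\in N(D)$ for which $P_u$ does not end in $F$, so $|N(D)\sm U|\le6m$.

Form a minor $\widehat G$ of $G$ in two steps. First carry out the contractions and deletions that define $G'$, but only inside $I_e$. Then contract $P_u$ to $u$, for each $u\in U$. The second step changes no edge incident with $D$. A subset of $U$ of height at least $q$ has at least $q$ vertices, whose paths end in distinct vertices of $Z_e\sm F$. So by Lemma~\ref{lem:shattered}(a), $(O_e,F,U,D,U)$ is a $q$-frame in $\widehat G$. Let $A$ and the sets $X_v$ be given by Lemma~\ref{lem:split} for this frame and $b$.

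We show that $A\subseteq V'$. Otherwise $c_f\in A$ for some exit arc $f$. Then $c_f$ has a fan through $D$ to a set $X\subseteq U$ of height at least $h_2(q,M)$. For $u\in X$, let $w_u\in Z_f$ be the second vertex on the fan path to $u$. Modify $\widehat G$ by restoring all of $I_f$ in place of $c_f$, and by contracting each fan path, without $c_f$, to its end $u$. The result is still a minor of $G$. In it, $(O_e,F,U,I_f,X)$ is a $q$-frame for the same reason as before, and the height of $X$ has not decreased.

By Corollary~\ref{cor:scatter}, there is a set $A'\subseteq I_f$ with $|A'|\le a-1$ such that $I_f\sm A'$ scatters $M$ vertices $u\in X$ in this minor. Then it scatters the $M$ corresponding vertices $w_u$ in $G$. So $f$ is shattered, a contradiction.

Now let $K$ be a component of $D\sm A$. Then $N(K)\subseteq N(D)\cup A\subseteq V'$, and at most $6m+a$ vertices of $N(K)$ lie outside $U$. Since $G[U]\subseteq\widehat G[U]$, Lemmas~\ref{lem:split}(i) and~\ref{lem:height}(c) give $\pw(N(K))\le p_1$.

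It remains to find the paths for $(K,e)$. Each $v\in A$ has at least $2a$ fan paths that end in $U\sm N(K)$, and at least $a$ of them contain no other vertex of $A$. Such a path avoids $K$, because its interior is empty or lies in a component of $D\sm A$ adjacent to its end. Any set of fewer than $|A|$ vertices misses some $v\in A$ and one of these paths from $v$. So by Menger's theorem there are $|A|$ disjoint paths from $A$ to $U\sm N(K)$ through $D\sm K$. Extend each of them by the path $P_u$ of its last vertex $u$. Together with the paths $P_u$ for $u\in N(K)\cap N(D)$, these are disjoint paths to $Z_e$ that avoid $K$, and one starts at each vertex of $N(K)$.
\end{proof}

The second step follows the original decomposition.

\begin{claim}\label{cl:advance}
Let $(K,e)$ be a state with $e=(x,y)$ an inner arc, and put $\Omega=N(K)\cup(K\cap B_y)$. Then $|\Omega|\le k+1$ and $\pw(\Omega)\le\pw(N(K))+q$. For each component $D'$ of $K\sm B_y$ we have $N(D')\subseteq\Omega$, and $(D',e')$ is a state for some arc $e'=(y,y')$ with $y'\ne x$.
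\end{claim}

\begin{proof}
We have $|N(K)|\le|Z_e|$ and $K\cap B_y\subseteq B_y\sm Z_e$. So $|\Omega|\le|B_y|$, and the bound on the pathwidth follows from Lemma~\ref{lem:shattered}(b).

Clearly $N(D')\subseteq\Omega\subseteq V'$. As $D'$ is a connected subset of $I'_e\sm B_y$, it lies in $I'_{e'}$ for some $e'=(y,y')$ with $y'\ne x$. Let $u\in N(D')$. If $u\in Z_{e'}$, take the trivial path at $u$. Otherwise $u\in I'_{e'}$, so $u\notin B_y$ and hence $u\in N(K)$. In this case follow the path of $u$ in the state $(K,e)$ up to its first vertex in $Z_{e'}$. These paths avoid $K$ and meet $N(K)$ only in their first vertices, while the trivial paths lie in $K\cup N(K)$. So all the paths are disjoint and avoid $D'$.
\end{proof}

\begin{claim}\label{cl:rec}
Let $(D,e)$ be a state with $\pw(N(D))\le p_2$. Then $G[(D\cap V')\cup N(D)]$ has a tree-decomposition whose bags have size at most $k+a-1$ and pathwidth at most $p_2+a$. It can be chosen so that $N(D)$ lies in a bag, and so does $Z_f$ whenever $c_f\in D$.
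\end{claim}

\begin{proof}
We use induction on the number of nodes of $T$ on the head side of $e$. If $e$ is an exit arc, then $D=\{c_e\}$, and the single bag $N(D)=Z_e$ suffices.

If $e$ is an inner arc, take $A$ from Claim~\ref{cl:split} and start with the bag $N(D)\cup A$. It has size at most $k+a-1$ and pathwidth at most $p_2+a$. For each component $K$ of $D\sm A$, attach to it the bag $\Omega$ from Claim~\ref{cl:advance}. This bag has size at most $k+1\le k+a-1$ and pathwidth at most $p_1+q\le p_2$.

Each resulting state $(D',e')$ has $N(D')\subseteq\Omega$, so induction applies to it. Attach its tree-decomposition to $\Omega$ at a bag containing $N(D')$. Every vertex $c_f\in D$ lies in one of the sets $D'$, so the condition on the sets $Z_f$ holds.
\end{proof}

To finish, start with the bag $Z_{e_0}$. It is a subset of $B_{x_0}$, so its pathwidth is at most $p_0$. For each component $D$ of $I'_{e_0}$ we have $N(D)\subseteq Z_{e_0}$, so $(D,e_0)$ is a state, with trivial paths. Attach the tree-decompositions given by Claim~\ref{cl:rec}. This is the required tree-decomposition of $G[V']$, and the theorem holds with $p=p_2+a$.
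\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\mathcal G$ contains all $(c+2)$-apex graphs, then (a) fails by Theorem~\ref{thm:lower}. If a $(c+2)$-apex graph $H$ is not in $\mathcal G$, then all graphs in $\mathcal G$ are $H$-minor-free, and (a) holds by Theorem~\ref{thm:upper}.
\end{proof}

\section{Discussion}

Our examples also show how badly Problem~\ref{prob} fails. For $a=2$, the graph in Section~\ref{sec:ex} has treewidth $k=2^h$, and each of its optimal tree-decompositions has a bag of pathwidth at least $\lfloor h/2\rfloor$. On the other hand, a graph of bounded treewidth on at most $k+1$ vertices has pathwidth $O(\log k)$, so Theorem~\ref{thm:HW} gives a matching upper bound. Hence there are only two possibilities for a proper minor-closed class. If it excludes a $2$-apex graph, then optimal tree-decompositions can have bags of bounded pathwidth. Otherwise the best bound in terms of the treewidth $k$ has order $\log k$.

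The additive term in Theorem~\ref{thm:upper} is exact, but the value of $p$ in our proof is very large, mainly because Lemmas~\ref{lem:split} and~\ref{lem:bad} iterate exponential functions. It would be interesting to know whether $p$ can be polynomial in $|V(H)|$, and what its best value is for $K_6$-minor-free graphs.

\end{document}
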